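# A short proof of the BLM realization of the quantum queer supergroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Gu, Li and Wan proved that the quantum queer supergroup $U_v(\mathfrak q_n)$ is isomorphic to an explicit subspace of the product of the twisted queer $q$-Schur superalgebras. We give a short proof. It uses no multiplication formulas in the Schur superalgebras, checks no defining relation there, and assumes no PBW theorem. We identify coordinates in the double coset basis with single matrix entries on tensor space. In a suitable order on the $2n$ letters, each of $2n-1$ generators moves one letter by one step. One lexicographic argument then treats all root vectors, even and odd, at once.

## 1. The theorem

Fix $n\ge2$. We work over $\mathbb Q(v)$ and put $q=v^2$ and $\zeta=v-v^{-1}$. Parity is denoted by $\wp$, and $\epsilon_1,\dots,\epsilon_n$ is the standard basis of $\mathbb Z^n$. We write $[x,y]_t=xy-tyx$ and $[x,y]=[x,y]_1$.

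### 1.1. The quantum queer supergroup

The superalgebra $U=U_v(\mathfrak q_n)$ has even generators $K_i^{\pm1},E_h,F_h$ and odd generators $K_{\bar i},E_{\bar h},F_{\bar h}$, for $1\le i\le n$ and $1\le h<n$. Its relations are as follows.

**(Q1)** $K_iK_i^{-1}=K_i^{-1}K_i=1$, each $K_i$ commutes with all $K_j$ and $K_{\bar j}$, and
$$[K_{\bar i},K_{\bar j}]_{-1}=2\delta_{ij}\frac{K_i^2-K_i^{-2}}{v^2-v^{-2}}.$$

**(Q2)** The map $x\mapsto K_ixK_i^{-1}$ multiplies $E_h,E_{\bar h}$ by $v^{\delta_{ih}-\delta_{i,h+1}}$, and $F_h,F_{\bar h}$ by the inverse scalar.

**(Q3)** $K_{\bar i}$ supercommutes with $E_h,E_{\bar h},F_h,F_{\bar h}$ for $h\ne i,i-1$, and
$$\begin{aligned}
[K_{\bar i},E_i]_v&=E_{\bar i}K_i^{-1},& [E_{i-1},K_{\bar i}]_v&=K_i^{-1}E_{\overline{i-1}},\\
[K_{\bar i},F_i]_v&=-F_{\bar i}K_i,& [F_{i-1},K_{\bar i}]_v&=-K_iF_{\overline{i-1}},\\
[K_{\bar i},E_{\bar i}]_{-v}&=E_iK_i^{-1},& [E_{\overline{i-1}},K_{\bar i}]_{-v}&=K_i^{-1}E_{i-1},\\
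[K_{\bar i},F_{\bar i}]_{-v}&=F_iK_i,& [F_{\overline{i-1}},K_{\bar i}]_{-v}&=K_iF_{i-1}.
\end{aligned}$$

**(Q4)** $E_i,E_{\bar i}$ supercommute with $F_j,F_{\bar j}$ for $i\ne j$, and
$$\begin{aligned}
[E_i,F_i]&=\zeta^{-1}(K_iK_{i+1}^{-1}-K_i^{-1}K_{i+1}),\\
[E_{\bar i},F_{\bar i}]_{-1}&=\zeta^{-1}(K_iK_{i+1}-K_i^{-1}K_{i+1}^{-1})+\zeta K_{\bar i}K_{\overline{i+1}},\\
[E_i,F_{\bar i}]&=K_{i+1}^{-1}K_{\bar i}-K_{\overline{i+1}}K_i^{-1},\qquad
[E_{\bar i},F_i]=K_{i+1}K_{\bar i}-K_{\overline{i+1}}K_i .
\end{aligned}$$

**(Q5)** Let $(X,\eta)$ be $(E,1)$ or $(F,-1)$. Then $X_i,X_{\bar i}$ supercommute with $X_j,X_{\bar j}$ for $|i-j|>1$, and
$$\begin{gathered}
X_{\bar i}^2=-\frac{\eta\zeta}{v+v^{-1}}X_i^2,\qquad [X_i,X_{\bar i}]=0,\\
[X_i,X_{i+1}]_v=\eta[X_{\bar i},X_{\overline{i+1}}]_{-v},\qquad [X_i,X_{\overline{i+1}}]_v=[X_{\bar i},X_{i+1}]_v,\\
X_i^2Y-(v+v^{-1})X_iYX_i+YX_i^2=0\qquad(Y\in\{X_j,X_{\bar j}\},\ |i-j|=1).
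\end{gathered}$$

### 1.2. The Schur superalgebras

The Hecke–Clifford superalgebra $H_r$ has even generators $T_1,\dots,T_{r-1}$ and odd generators $c_1,\dots,c_r$. The $T_k$ satisfy the braid relations and $(T_k-q)(T_k+1)=0$. Distinct $c_p$ anticommute, $c_p^2=-1$, and
$$c_{k+1}T_k=T_kc_k,\quad c_kT_k=T_kc_{k+1}+(q-1)(c_k-c_{k+1}),\quad c_pT_k=T_kc_p\ \ (p\ne k,k+1).\tag{1}$$
It has the basis $T_\sigma c^\alpha$, where $\sigma\in S_r$, $\alpha\in\{0,1\}^r$ and $c^\alpha=c_1^{\alpha_1}\cdots c_r^{\alpha_r}$.

For $\lambda\in\mathbb N^n$ with sum $r$, let $S_\lambda$ be the Young subgroup and let $x_\lambda=\sum_{\sigma\in S_\lambda}T_\sigma$. Let $D_\lambda$ be the set of shortest representatives of the cosets $S_\lambda d$. Permutations act on words by $(w\sigma)_p=w_{\sigma(p)}$. The map $d\mapsto\mathbf i_\lambda d$ is a bijection from $D_\lambda$ to the rearrangements of the word $\mathbf i_\lambda=1^{\lambda_1}\cdots n^{\lambda_n}$.

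Put $M_r=\bigoplus_\lambda x_\lambda H_r$. The *twisted queer $q$-Schur superalgebra* $Q(n,r)$ is spanned by the homogeneous linear maps $f:M_r\to M_r$ with
$$f(mh)=(-1)^{\wp(f)\wp(h)}f(m)h\qquad(m\in M_r,\ h\in H_r\text{ homogeneous}).$$

Let $\mathcal M$ be the set of pairs $A=(A^0|A^1)$ of $n\times n$ matrices with entries $a^0_{ij}\in\mathbb N$ and $a^1_{ij}\in\{0,1\}$. Put $a_{ij}=a^0_{ij}+a^1_{ij}$. Let $\operatorname{ro}(A)$ and $\operatorname{co}(A)$ be the row and column sum vectors of $(a_{ij})$, and let $\nu=(a_{11},\dots,a_{n1},a_{12},\dots,a_{nn})$. Define $d_A\in D_{\operatorname{ro}(A)}$ by
$$\mathbf i_{\operatorname{ro}(A)}d_A=(1^{a_{11}}\cdots n^{a_{n1}})\cdots(1^{a_{1n}}\cdots n^{a_{nn}}).\tag{2}$$
For each $(i,j)$ with $a^1_{ij}=1$, take the positions $s,\dots,t$ of the run $i^{a_{ij}}$ in (2) and form $q^{t-s}c_s+\dots+qc_{t-1}+c_t$. Let $c_A$ be the product of these elements, from left to right. Set
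$$T_A=x_{\operatorname{ro}(A)}T_{d_A}c_A\sum_{\sigma\in D_\nu\cap S_{\operatorname{co}(A)}}T_\sigma,
\qquad
\Phi_A(x_\mu h)=\delta_{\mu,\operatorname{co}(A)}(-1)^{\wp(T_A)\wp(h)}T_Ah .$$
The $\Phi_A$ with $\sum a_{ij}=r$ form a basis of $Q(n,r)$. This is [DW2, Theorem 5.3], after replacing each homogeneous ordinary endomorphism $\phi$ by $m\mapsto(-1)^{\wp(\phi)\wp(m)}\phi(m)$.

Let $\mathcal M^\pm$ consist of those $A$ for which $A^0$ has zero diagonal, and write $A+\lambda=(A^0+\operatorname{diag}\lambda\,|\,A^1)$. For $A\in\mathcal M^\pm$ and $\mathbf j\in\mathbb Z^n$, put
$$A(\mathbf j)=\sum_{\lambda\in\mathbb N^n}v^{\lambda\cdot\mathbf j}\,\Phi_{A+\lambda}\ \in\ \prod_{r\ge0}Q(n,r).$$
Let $\mathfrak A$ be the span of these elements. Below, $E_{i,j}$ denotes a matrix unit.

**Theorem** ([DGLW1, Theorems 7.4 and 9.3, Proposition 8.1]). *There is a superalgebra homomorphism $\rho:U\to\prod_{r\ge0}Q(n,r)$ with*
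$$\begin{aligned}
K_i^{\pm1}&\mapsto(0|0)(\pm\epsilon_i),& E_h&\mapsto(E_{h,h+1}|0)(-\epsilon_h),& F_h&\mapsto(E_{h+1,h}|0)(-\epsilon_{h+1}),\\
K_{\bar i}&\mapsto(0|E_{i,i})(-\epsilon_i),& E_{\bar h}&\mapsto(0|E_{h,h+1})(-\epsilon_h),& F_{\bar h}&\mapsto(0|E_{h+1,h})(-\epsilon_{h+1}).
\end{aligned}$$
*It is injective and its image is $\mathfrak A$. Thus $\mathfrak A$ is a superalgebra, generated by the displayed elements and isomorphic to $U$. The $A(\mathbf j)$ form a basis of it.*

### 1.3. Earlier proofs and what is new

The model for the theorem is the realization of quantum $\mathfrak{gl}_n$ by Beilinson, Lusztig and MacPherson [BLM]. It was extended to $\mathfrak{gl}_{m|n}$ in [DG] and to the classical enveloping algebra of $\mathfrak q_n$ in [GLL]. Du, Lin and Zhou [DLZ] gave a different realization of $U$, by $v$-differential operators.

The theorem above is due to Du, Gu, Li and Wan [DGLW1]. They later reworked the proof, with a normalized basis and a simpler order [DGLW2, DGLW3]. That version is the simplest earlier proof I know. Both versions have the following steps:

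1. Derive formulas for products $\Phi_B\Phi_A$, in the odd cases under an auxiliary "SDP condition".
2. Sum these into formulas for the $A(\mathbf j)$.
3. Check the defining relations of $U$ one by one.
4. Prove triangular relations and invoke the PBW theorem for $U$.

What is new here is the proof. Lemma 3 identifies coordinates in the basis $\Phi_A$ with matrix entries, and this replaces step 3. One first-order recurrence (Lemma 5) replaces steps 1 and 2. A short argument about segments (Lemma 6) and a rank count replace step 4. The explicit multiplication formulas of those papers have independent interest. They are not part of the theorem, and we do not rederive them.

Several ingredients adapt classical ideas. Describing Schur algebras by matrix entries is the viewpoint of [Gr]. The even part of Lemma 2 is due to Jimbo [J], and the exponent in Lemma 3 is the one in [BLM]. Lemma 6 is modelled on the triangularity of shuffles of Lyndon words [R, Le].

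### 1.4. Olshanski's description of $U$

Besides the bases recalled in §1.2, we quote only Olshanski's original definition of $U$ as a Hopf superalgebra with a vector representation [O]. Its agreement with §1.1 is [GJKK, Theorem 2.1], in the normalization of [DW1, Proposition 5.2].

In this description the generators are $L_{ij}$, for $i\le j$ in $\{\pm1,\dots,\pm n\}$, and $L_{ij}$ is odd exactly when $i<0<j$. One has
$$\begin{aligned}
K_i^{\pm1}&=L_{\pm i,\pm i},& E_h&=-\zeta^{-1}K_{h+1}L_{-h-1,-h},& F_h&=\zeta^{-1}L_{h,h+1}K_{h+1}^{-1},\\
K_{\bar i}&=-\zeta^{-1}L_{-i,i},& E_{\bar h}&=-\zeta^{-1}K_{h+1}L_{-h-1,h},& F_{\bar h}&=-\zeta^{-1}L_{-h,h+1}K_{h+1}^{-1}.
\end{aligned}\tag{3}$$
Put $\varphi(i,j)=\delta_{|i|,|j|}\operatorname{sgn}j$ and $\theta(i,j,k)=\operatorname{sgn}(\operatorname{sgn}i+\operatorname{sgn}j+\operatorname{sgn}k)$. Let $\{P\}$ be $1$ if $P$ holds and $0$ otherwise. The relations [GJKK, (2.1)] are $L_{ii}L_{-i,-i}=1$ and
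$$\begin{aligned}
&(-1)^{\wp(L_{ij})\wp(L_{kl})}v^{\varphi(j,l)}L_{ij}L_{kl}-v^{\varphi(i,k)}L_{kl}L_{ij}\\
&\quad=\zeta\,\theta(i,j,k)\big(\{k<i\le l\}-\{k\le j<l\}\big)L_{il}L_{kj}\\
&\qquad+\zeta\,\theta(-i,-j,k)\big(\{-l\le i<-k\le j\}L_{-i,l}L_{-k,j}-\{i\le-l<j\le-k\}L_{i,-l}L_{k,-j}\big).
\end{aligned}\tag{4}$$

The coproduct is $\Delta(L_{ij})=\sum_{i\le k\le j}L_{ik}\otimes L_{kj}$. The vector representation $V$ has basis $\mathsf v_{\pm1},\dots,\mathsf v_{\pm n}$, with $\mathsf v_k$ odd exactly when $k<0$, and
$$L_{ii}\mathsf v_k=v^{\varphi(k,i)}\mathsf v_k,\qquad
L_{ij}\mathsf v_k=\operatorname{sgn}(i)\,\zeta\,(\delta_{k,i}\mathsf v_j+\delta_{k,-i}\mathsf v_{-j})\quad(i<j).$$
Tensor products of operators obey the usual sign rule.

## 2. Tensor space

We use the alphabet $\{1,\dots,2n\}$ with $\bar a=2n+1-a$, so that
$$1<2<\dots<n<\bar n<\dots<\bar2<\bar1 .$$
Letters greater than $n$ are *barred*, and $|a|=\min(a,\bar a)$ is the *underlying letter* of $a$. For a word $w$, we obtain $|w|$ by erasing all bars.

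Let $a\mapsto a^*$ be the order-reversing bijection from the alphabet to $\{\pm1,\dots,\pm n\}$. Put $e_a=\mathsf v_{a^*}$ and $e_w=e_{w_1}\otimes\dots\otimes e_{w_r}$. Write $\langle w,z\rangle$ for the coefficient of $e_w$ in $z\in V^{\otimes r}$.

### 2.1. The action of $U$

The action that matches the basis $\Phi_A$ is a mirror image of Olshanski's. Consider the substitution
$$K_i\mapsto K_{n+1-i},\qquad E_h\mapsto E_{n-h},\qquad F_h\mapsto F_{n-h},$$
with the same rule for barred indices. Combined with reversal of products, without signs, it exchanges the two columns of (Q3) and preserves each other family of relations. So it defines an anti-involution $\tau$ of $U$.

Let $\rho_r(u)$ be the transpose, in the basis $e_w$, of the operator by which $\tau(u)$ acts on $V^{\otimes r}$ in §1.4. Then $\rho_r$ is a parity-preserving algebra homomorphism. *From now on $U$ acts through $\rho_r$.*

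For letters $b\ge a$ put $L'_{ba}=\tau(L_{b^*a^*})$. Applying $\tau$ to (3) gives $L'_{ii}=K_i$, $L'_{\bar i\bar i}=K_i^{-1}$, and
$$\begin{gathered}
K_{\bar i}=-\zeta^{-1}L'_{\bar i,i},\qquad E_h=-\zeta^{-1}L'_{\bar h,\overline{h+1}}K_h,\qquad E_{\bar h}=-\zeta^{-1}L'_{\bar h,h+1}K_h,\\
F_h=\zeta^{-1}K_h^{-1}L'_{h+1,h},\qquad F_{\bar h}=-\zeta^{-1}K_h^{-1}L'_{\overline{h+1},h}.
\end{gathered}\tag{5}$$

Write $(a\to b)$ for the operator on $V$ that sends $e_a\mapsto e_b$ and $e_{\bar a}\mapsto e_{\bar b}$ and kills the other basis vectors. On $V$ we have $K_ie_a=v^{\delta_{i,|a|}}e_a$. For $b>a$ we have $L'_{ba}=\pm\zeta\,(a\to b)$, with the minus sign exactly when $b$ is barred. On $V^{\otimes r}$,
$$L'_{ba}=\sum_{b=k_0\ge k_1\ge\dots\ge k_r=a}L'_{k_0k_1}\otimes\dots\otimes L'_{k_{r-1}k_r}.\tag{6}$$
Indeed, each term of the iterated coproduct has at most one odd factor, so it can be transposed factor by factor.

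For a generator $g$ in (5), the terms of (6) that change exactly one letter add up to
$$\sum_{p=1}^r(K')^{\otimes(p-1)}\otimes g\otimes(K'')^{\otimes(r-p)},\tag{7}$$
with the following data.

| $g$ | action on $V$ | $K'$ | $K''$ |
|---|---|---|---|
| $E_h$ | $h+1\to h$ | $1$ | $K_hK_{h+1}^{-1}$ |
| $E_{\bar h}$ | $h+1\to\bar h$ | $1$ | $K_hK_{h+1}$ |
| $F_h$ | $h\to h+1$ | $K_h^{-1}K_{h+1}$ | $1$ |
| $F_{\bar h}$ | $h\to\overline{h+1}$ | $K_h^{-1}K_{h+1}^{-1}$ | $1$ |
| $K_{\bar i}$ | $i\to\bar i$ | $K_i^{-1}$ | $K_i$ |

Now put
$$(g_1,\dots,g_{2n-1})=(F_1,\dots,F_{n-1},\,K_{\bar n},\,E_{n-1},\dots,E_1).$$
The $g_s$ and the $K_i^{\pm1}$ generate $U$. Indeed, from $K_{\bar i}$ we obtain $E_{\overline{i-1}}$ and $F_{\overline{i-1}}$ by (Q3), and then $K_{\overline{i-1}}$ by (Q4).

In (5), $g_s$ corresponds to $L'_{s+1,s}$, so it acts exactly by (7). Thus **each term of $g_s$ moves one letter by one step**: either $s$ goes up to $s+1$, or $\bar s$ goes down to $\overline{s+1}$.

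### 2.2. The action of $H_r$

For an unbarred word $w$, let $\kappa(w)$ be the number of pairs $p<p'$ with $w_p\ge w_{p'}$. We identify the superspaces $V^{\otimes r}$ and $M_r$ by matching bases:
$$\begin{aligned}
e_w&=v^{-\kappa(w)}x_\lambda T_d&&\text{if }w=\mathbf i_\lambda d\text{ with }d\in D_\lambda,\\
e_w&=e_{|w|}\,c_{p_t}\cdots c_{p_1}&&\text{if the bars of $w$ are at }p_1<\dots<p_t.
\end{aligned}$$
Right multiplication by $c_p$ is then the odd operator $J:e_i\mapsto e_{\bar i},\ e_{\bar i}\mapsto-e_i$ $(i\le n)$, applied in the $p$-th factor. For unbarred $w$,
$$e_wT_k=v\,e_{ws_k}\ \text{ if }w_k<w_{k+1},\qquad e_wT_k=q\,e_w\ \text{ if }w_k=w_{k+1},\tag{8}$$
where $s_k=(k,k+1)$. The remaining case follows from the quadratic relation. By (1), $T_k$ acts only on the factors $k,k+1$, and there it acts as $T=T_1$ acts on $M_2$.

**Lemma 1.** *Let $zT_k=qz$. Fix all letters outside the positions $k,k+1$, and write $\langle xy\rangle$ for the coefficient in $z$ of the word with $x,y$ in those positions. For $a<b\le n$ and $i\le n$,*
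$$\begin{gathered}
\langle ab\rangle=v^{-1}\langle ba\rangle-\zeta\langle\bar b\bar a\rangle,\qquad
\langle a\bar b\rangle=v^{-1}\langle\bar ba\rangle-\zeta\langle b\bar a\rangle,\qquad
\langle\bar ab\rangle=v\langle b\bar a\rangle,\\
\langle\bar i\,i\rangle=v^2\langle i\,\bar i\rangle,\qquad\langle\bar i\,\bar i\rangle=0 .
\end{gathered}$$

*Proof.* We may take $r=2$. The $q$-eigenspace of $T$ is the image of $1+T$. Since $T(1+T)=q(1+T)$, this image is spanned by the $e_{ab}c^\alpha(1+T)$ with $a\le b\le n$. By (1) and (8), these are, up to nonzero scalars,
$$\begin{gathered}
e_{ab}+ve_{ba},\qquad e_{a\bar b}+ve_{\bar ba},\qquad qe_{\bar ab}+ve_{b\bar a}-(q-1)e_{a\bar b},\\
qe_{\bar a\bar b}-ve_{\bar b\bar a}+(q-1)e_{ab},\qquad e_{ii},\qquad qe_{\bar ii}+e_{i\bar i},
\end{gathered}\tag{9}$$
with $a<b\le n$ and $i\le n$. Each of them satisfies the five identities. ∎

**Lemma 2.** $\rho_r(U)\subseteq Q(n,r)$.

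*Proof.* The element $K_i$ acts on $x_\lambda H_r$ by the scalar $v^{\lambda_i}$, so it suffices to treat $g=g_s$. On $V$, the operator $g$ supercommutes with $J$, and so do the $K_i$. Hence $g$ supercommutes with every $c_p$.

Next we show that $g(e_wT_k)=(ge_w)T_k$ for unbarred $w$. By (7) we may take $r=2$. By the quadratic relation we may take $w=ab$ with $a\le b$. There are three cases.

- If $a=b$, then $ge_{aa}$ is a multiple of some $e_{h,h+1}+ve_{h+1,h}$ or of $qe_{\bar nn}+e_{n\bar n}$. By (9), $T$ multiplies it by $q$.
- If $(a,b)=(h,h+1)$ and $g\in\{E_h,F_h\}$, then $ge_{ab}=e_{ii}$ and $ge_{ba}=ve_{ii}$ for some $i$. Apply (8).
- Otherwise, either $g$ kills both $e_{ab}$ and $e_{ba}$, or it sends them to $e_{a'b'}$ and $e_{b'a'}$. Here $a'<b'\le n$, or else $a'<n$ and $b'=\bar n$. In both cases $e_{a'b'}T=ve_{b'a'}$, by (8) and $c_2T=Tc_1$.

The span of the unbarred words contains every $x_\lambda$ and is stable under the $T_k$. Therefore $g(x_\lambda h)=(-1)^{\wp(g)\wp(h)}g(x_\lambda)h$ for every $h=T_\sigma c^\alpha$, which proves the lemma. ∎

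We thus have a homomorphism $\rho=(\rho_r)_{r\ge0}:U\to\prod_rQ(n,r)$.

## 3. Coordinates are matrix entries

Given $\mu\in\mathbb N^n$, write $e_\mu=e_{\mathbf i_\mu}$, and cut the positions into consecutive *blocks* of lengths $\mu_1,\dots,\mu_n$. For $A\in\mathcal M$ with $\operatorname{co}(A)=\mu$, let $w_A$ be the word whose $j$-th block is
$$n^{a^0_{nj}}\,\bar n^{\,a^1_{nj}}\cdots2^{a^0_{2j}}\,\bar2^{\,a^1_{2j}}\,1^{a^0_{1j}}\,\bar1^{\,a^1_{1j}}.$$
Call these words *standard* for $\mu$. So a word is standard when, in each block, the underlying letters weakly decrease and only the last of a run of equal underlying letters may be barred.

**Lemma 3.** *For $f\in Q(n,r)$, the coefficient of $\Phi_A$ in $f$ is*
$$\pm v^{-\delta(A)}\langle w_A,\,fe_{\operatorname{co}(A)}\rangle,\qquad\text{where }\ \delta(A)=\sum_{i\ge k,\ j<l}a_{ij}a_{kl}.$$
*The sign depends only on $A^1$, and it is $+$ if $A^1$ has at most one nonzero entry.*

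*Proof.* Let $\mu=\operatorname{co}(A)$. It suffices to show that $\Phi_Ae_\mu=\pm v^{\delta(A)}e_{w_A}$ modulo nonstandard words. Let $y$ be the word (2). Then
$$\Phi_Ae_\mu=v^{\kappa(y)-\kappa(\mathbf i_\mu)}\,e_y\,c_A\sum_{\sigma\in D_\nu\cap S_\mu}T_\sigma .$$
The permutations $\sigma$ in this sum rearrange $y$ within blocks in all possible ways, keeping equal letters in order. There is a unique longest one, $\sigma_0$. It produces $|w_A|$, the only such rearrangement that weakly decreases in every block. Its length is $\ell(\sigma_0)=\kappa(|w_A|)-\kappa(y)$, and $e_yT_{\sigma_0}=v^{\ell(\sigma_0)}e_{|w_A|}$.

By (1), $c_AT_\sigma$ equals $T_\sigma c_A^\sigma$ plus a combination of terms $T_\pi c^\alpha$ with $\pi\in S_\mu$ and $\ell(\pi)<\ell(\sigma)$. Here $c_A^\sigma$ is obtained from $c_A$ by $c_p\mapsto c_{\sigma^{-1}(p)}$. Each $T_k$ raises $\kappa$ by at most one. Hence $e_yT_\pi c^\alpha$ contains no standard word when $\pi\in S_\mu$ and $\ell(\pi)<\ell(\sigma_0)$. Modulo nonstandard words, we are left with
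$$v^{\kappa(|w_A|)-\kappa(\mathbf i_\mu)}\,e_{|w_A|}\,c_A^{\sigma_0}.$$

Pairs of positions in one block contribute to both values of $\kappa$. The other pairs contribute $\delta(A)$ to the first and nothing to the second. So the exponent is $\delta(A)$.

Each factor of $c_A^{\sigma_0}$ bars one letter of its run. To obtain a standard word it must bar the last one, and that choice has coefficient $1$. The result is $\pm e_{w_A}$. The sign comes from reordering the $c_p$, so it has the stated properties. ∎

**Proposition 4.** *The map $\rho$ takes the values stated in the Theorem on the generators.*

*Proof.* This is clear for $K_i^{\pm1}$, because $\Phi_{(\operatorname{diag}\lambda|0)}$ is the projection onto $x_\lambda H_r$. Let $g$ be another generator, and let $L'_{ba}$ be the element attached to it in (5). By Lemma 3 we need only find the standard words in $ge_\mu$.

Take a term of (6), and let $b=b_0>b_1>\dots>b_t=a$ be the distinct indices in it. It changes $t$ letters, whose original underlying letters are $|b_1|,\dots,|b_t|$ from left to right. So it kills $e_\mu$ unless $|b_1|\le\dots\le|b_t|$.

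Suppose that it does not kill $e_\mu$ and that $t\ge2$. Then $g$ is odd, so $a\le n$. From $b_{t-1}>a$ and $|b_{t-1}|\le a$ we get $\bar a\le b_{t-1}<b$. By (5), this forces $g=E_{\bar h}$, $t=2$ and $b_1=\overline{h+1}$. Such a term turns two letters of block $h+1$ into $h$ and $\overline{h+1}$, in that order. The result is not standard.

Hence only the terms (7) matter. They change one letter $j$ into $i$ or $\bar i$, where $(i,j)$ is $(h,h+1)$, $(h+1,h)$ or $(i,i)$. The result is standard exactly when the changed letter is the last of its block (if $i\le j$) or the first (if $i>j$). It is then $w_{A+\lambda}$, where $\lambda=\mu-\epsilon_j$ and $A$ is $(E_{i,j}|0)$ or $(0|E_{i,j})$ according to the parity of $g$.

If $i\ne j$, the table shows that this word has coefficient $1$, and $\delta(A+\lambda)=\lambda_i$. If $i=j$, it has coefficient $v^{-\lambda_i}$, and $\delta(A+\lambda)=0$. In both cases Lemma 3 gives $\rho(g)=A(-\epsilon_i)$. ∎

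## 4. Dependence on the diagonal

Call a function on $\mathbb N^n$ *Laurent* if it is a linear combination of the characters $\lambda\mapsto v^{\lambda\cdot\mathbf j}$, $\mathbf j\in\mathbb Z^n$. Call it a *monomial* if it is a nonzero multiple of one character. Distinct characters are linearly independent, so the $A(\mathbf j)$ form a basis of $\mathfrak A$.

For $f\in\prod_rQ(n,r)$ and $A\in\mathcal M^\pm$, put
$$f_A(\lambda)=\langle w_{A+\lambda},\,fe_{\operatorname{co}(A+\lambda)}\rangle .$$
No term of $\delta$ contains two diagonal entries, so $\delta(A+\lambda)$ is an affine function of $\lambda$. By Lemma 3, the coefficient of $\Phi_{A+\lambda}$ in $f$ is $f_A(\lambda)$ times a monomial that does not depend on $f$. Therefore
$$f\in\mathfrak A\iff\text{every $f_A$ is Laurent and all but finitely many are zero.}\tag{10}$$

**Lemma 5.** *If $u$ is a product of $g_s$'s, then $\rho(u)_A$ is Laurent for every $A\in\mathcal M^\pm$.*

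*Proof.* We prove a more general statement. Fix any words $y_j,y_j'$ for $1\le j\le n$. Let $w(\lambda)$ be the concatenation of the blocks $y_j\,j^{\lambda_j}\,y_j'$, and let $\mu(\lambda)$ be the list of their lengths. We claim that $\langle w(\lambda),ue_{\mu(\lambda)}\rangle$ is Laurent.

We use induction on the number of factors of $u$. For $u=1$ the function is constant. Let $u=gu'$ with $g=g_s$, and put $z=u'e_{\mu(\lambda)}$. Expand $\langle w(\lambda),gz\rangle$ by (7), according to the position that $g$ changes. Each position in some $y_j$ or $y'_j$ contributes zero, or a monomial times a function covered by the induction hypothesis.

It remains to treat the positions in a run $j^m$, where $m=\lambda_j$. They contribute only if $g$ turns some letter $t$ into $j$. In that case they contribute a monomial times $\sum_{p=0}^{m-1}z_p$, where
$$z_p=v^{kp}\langle j^p\,t\,j^{m-1-p}\rangle$$
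and $t,k$ are given in the table below. Here $\langle\cdots\rangle$ denotes a coefficient of $z$, with the unchanged letters omitted.

By Lemma 2, $zT_l=qz$ whenever $l$ and $l+1$ lie in one block. So Lemma 1 applies inside blocks. For $a<b\le n$ and $\omega=\bar b\bar a$, it gives
$$\langle a\omega\rangle=v^{-1}\langle\bar ba\bar a\rangle=v^{-3}\langle\omega a\rangle,\qquad
\langle b\omega\rangle=v^{-2}\langle\bar bb\bar a\rangle=v^{-3}\langle\omega b\rangle .$$
Now use Lemma 1 to move $t$ one place to the left, and then these identities to move the resulting $\omega$, if any, to the front. For $0\le p\le m-2$ we obtain
$$z_{p+1}=\alpha z_p+\gamma\beta^p\,\Omega,\qquad\Omega=\langle\omega\,j^{m-2}\rangle,$$
with the following constants. In the last row $j=n$ and there is no $\Omega$ term.

| $g$ | $t$ | $k$ | $\omega$ | $\alpha$ | $\beta$ | $\gamma$ |
|---|---|---|---|---|---|---|
| $E_j$ | $j+1$ | $-1$ | $\overline{j+1}\ \bar j$ | $v^{-2}$ | $v^{-4}$ | $-v^{-1}\zeta$ |
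| $F_{j-1}$ | $j-1$ | $1$ | $\bar j\ \overline{j-1}$ | $v^2$ | $v^{-2}$ | $v^2\zeta$ |
| $K_{\bar n}$ | $\bar n$ | $-2$ | | $v^{-4}$ | | $0$ |

Put $[m]_x=(x^m-1)/(x-1)$. Since $1,\alpha,\beta$ are distinct, summing geometric series gives
$$\sum_{p=0}^{m-1}z_p=[m]_\alpha\,z_0+\gamma\,\frac{[m]_\alpha-[m]_\beta}{\alpha-\beta}\,\Omega .$$

Apply the induction hypothesis with $y_jt$ and with $y_j\omega$ in place of $y_j$. It shows that $z_0$ agrees with a Laurent function of $\lambda$ for $m\ge1$, and that $\Omega$ does so for $m\ge2$. Their multipliers are Laurent. The first vanishes at $m=0$, and the second vanishes at $m=0,1$. So the sum is Laurent on all of $\mathbb N^n$. ∎

## 5. The image is $\mathfrak A$

Let $A\in\mathcal M^\pm$. Call a position a *defect* if the words $\mathbf i_{\operatorname{co}(A+\lambda)}$ and $w_{A+\lambda}$ differ there. A defect has an initial letter $j\le n$ and a final letter $t\ne j$. The list of these pairs $(j,t)$ does not depend on $\lambda$. Define the *segment* of the defect to be
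$$(a,b)=\begin{cases}(j,t)&\text{if }j<t,\\(\bar j,\bar t\,)&\text{if }j>t.\end{cases}$$
The unique shortest way to turn $j$ into $t$ with the $g_s$ is to apply $g_a,g_{a+1},\dots,g_{b-1}$, in this order.

The map $(j,t)\mapsto(a,b)$ is a bijection onto the pairs $1\le a<b\le2n$. The letter $t$ is barred exactly when $a\le n<b$, and we then call the segment *odd*. Consequently, **$\mathcal M^\pm$ is in bijection with the finite multisets of segments in which no odd segment is repeated.**

Let $\deg A$ be the sum of $b-a$ over the segments of $A$. Order segments lexicographically, and list those of $A$ as $\sigma_1\ge\dots\ge\sigma_N$. Order the finitely many $A$ of a given degree lexicographically by these lists. Put
$$m_A=g_{\sigma_N}\cdots g_{\sigma_1},\qquad\text{where }\ g_{(a,b)}=g_{b-1}\cdots g_{a+1}g_a .$$

**Lemma 6.** *Let $A,B\in\mathcal M^\pm$.*

1. *If $u$ is a product of fewer than $\deg B$ of the $g_s$, then $\rho(u)_B=0$.*
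2. *If $\deg B=\deg A$ and $B<A$, then $\rho(m_A)_B=0$.*
3. *The function $\rho(m_A)_A$ is a monomial.*

*Proof.* By (7), $\rho(u)_B(\lambda)$ is a sum over *histories*. A history chooses a position for each factor of $u$, in such a way that $\mathbf i_{\operatorname{co}(B+\lambda)}$ is turned into $w_{B+\lambda}$. This takes at least $\deg B$ steps, which proves part 1. If there are exactly $\deg B$ steps, then every step acts on a defect and every defect follows its shortest route.

Let $u=m_A$, let $\deg B=\deg A$ and $B\le A$, and consider a history. Write $\sigma_1=(a,b)$. Every segment of $B$ is at most $\sigma_1$. The first step $g_a$ acts on a defect $p$ with some segment $(a,b')$. None of the next steps $g_{a+1},\dots,g_{b-1}$ can act on an untouched defect, since no segment of $B$ starts after $a$. So they all act on $p$, and $b'\ge b$. Hence $p$ has segment $\sigma_1$ and has reached its final letter.

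Discard $p$ and $\sigma_1$, and repeat. We find that $B=A$ and that each $g_{\sigma_i}$ acts on a single defect with segment $\sigma_i$. This proves part 2.

For $B=A$ such histories exist, and they differ only by permuting defects with the same segment. The defects with a given repeated segment occupy consecutive positions and are never barred. By (7), each history contributes $\pm v^{\lambda\cdot\mathbf j+e}$ with $e\in\mathbb Z$. The sign depends only on the order in which bars are created. The vector $\mathbf j$ depends only on which runs $j^{\lambda_j}$ lie to the left and to the right of each step. So the sign and $\mathbf j$ are the same for all histories. A nonempty sum of powers of $v$ is nonzero, which proves part 3. ∎

Let $R$ be the Laurent polynomial ring over $\mathbb Q(v)$ in $n$ variables. It acts on $U$ and on $\prod_rQ(n,r)$ by left multiplication by the $K_i$ and the $\rho(K_i)$. We have
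$$\rho(K_i)A(\mathbf j)=v^{\operatorname{ro}(A)_i}A(\mathbf j+\epsilon_i).$$
So $\mathfrak A$ is a free $R$-module with basis $\{A(\mathbf0)\}$. Define
$$\mathfrak A_d=\bigoplus_{\deg A\le d}R\,A(\mathbf0),\qquad N_d=\operatorname{rank}_R\mathfrak A_d<\infty .$$
Let $U_d$ be the $R$-span of the products of at most $d$ of the $g_s$. By (Q1) and (Q2), $U=\bigcup_dU_d$.

**Proposition 7.** *For all $d\ge0$ we have $\rho(U_d)=\mathfrak A_d$. Hence $\rho(U)=\mathfrak A$.*

*Proof.* The inclusion $\rho(U_d)\subseteq\mathfrak A_d$ follows from (10), Lemma 5 and Lemma 6(1). By Lemma 6(2) and (3), for $\deg A=d$,
$$\rho(m_A)\in R^\times A(\mathbf0)+\sum_{\deg B=d,\ B>A}R\,B(\mathbf0)+\mathfrak A_{d-1},$$
where $\mathfrak A_{-1}=0$. This system is triangular with units on the diagonal. So the $\rho(m_A)$ with $\deg A\le d$ form an $R$-basis of $\mathfrak A_d$. ∎

## 6. Injectivity

**Lemma 8.** *$U_d$ is contained in an $R$-submodule $P_d$ of $U$ generated by $N_d$ elements.*

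*Proof.* Give $L_{ij}$ the degree $\hat\jmath-\hat\imath$, where $\hat\imath=i-\frac12\operatorname{sgn}i$. Then $L_{b^*a^*}$ has degree $b-a$. By (3), $\tau(U_d)$ lies in the span of the products of $L_{ij}$'s of total degree at most $d$.

The two terms in the last line of (4) occur only when $i+k<0$ and when $j+l>0$, respectively. So they have smaller degree than $L_{ij}L_{kl}$. All other terms of (4) have the same degree as $L_{ij}L_{kl}$. Modulo products of smaller degree, (4) therefore has three consequences.

- If $i<k$, then $L_{kl}L_{ij}$ is a combination of $L_{ij}L_{kl}$ and, possibly, $L_{il}L_{kj}$. By induction on the number of inversions, we can make the first indices in any product weakly increasing.
- If $i=k$ and $j>l$, then $L_{ij}$ and $L_{il}$ commute up to a nonzero scalar. So we can also sort factors with equal first index by their second index.
- If $(k,l)=(i,j)$ and $L_{ij}$ is odd, then $(v+v^{-1})L_{ij}^2\equiv0$.

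By induction on the degree, $\tau(U_d)$ lies in the span of the sorted products of degree at most $d$ with no repeated odd factor.

Taking $i=j$ in (4) shows that $L_{ii}$ commutes with every $L_{kl}$ up to a power of $v$. Move all diagonal factors to the right and apply $\tau$. We conclude that $U_d$ lies in the $R$-span of the $\tau$-images of those sorted products that have no diagonal factor. Under $L_{b^*a^*}\leftrightarrow(a,b)$, these products correspond to the multisets of segments of degree at most $d$ with no repeated odd segment. There are $N_d$ of them. ∎

*End of the proof of the Theorem.* Choose a surjection $R^{N_d}\to P_d$ and compose it with $\rho$. By Proposition 7, the image of the composite contains $\mathfrak A_d\cong R^{N_d}$. So its kernel has rank $0$. The kernel is a submodule of a free module over a domain, and is therefore zero. Thus $\rho$ is injective on each $P_d$, and hence on $U$.

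Lemma 2 and Proposition 4 give the homomorphism and its values on the generators. Proposition 7 gives its image, and the basis statement was proved at the start of §4. ∎

The argument also shows that the $m_A$ form an $R$-basis of $U$, and that the generators found in Lemma 8 do too. So a monomial basis and a PBW basis of $U$ are by-products of the proof.
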